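\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\title[K\L{}-convergence without exit times]{Trend to equilibrium under a
  Kurdyka-\L{}ojasiewicz inequality: a proof without exit times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49J52, 35B40, 35K90}
\keywords{Curves of maximal slope, Kurdyka-\L{}ojasiewicz inequality,
  finite length, convergence to equilibrium}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\U{\mathcal{U}}
\newcommand\M{\mathfrak{M}}
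\newcommand\one{\mathbf{1}}
\newcommand\td{\mathrm{d}}
\newcommand\dt{\mathrm{d}t}
\newcommand\dr{\mathrm{d}r}
\newcommand\abs[1]{\lvert#1\rvert}

\begin{document}

\begin{abstract}
  A theorem of Hauer and Maz\'on states that a gradient flow in a
  metric space has finite length and converges if its energy
  satisfies a Kurdyka-\L{}ojasiewicz inequality in a ball around one
  of its $\omega$-limit points. We prove this theorem in two short steps.
  \begin{itemize}
  \item The part of the flow inside the ball has finite total length,
    however often the flow leaves and returns.
  \item The distance to the center, truncated at the radius of the
    ball, therefore has an integrable derivative, and so it has a limit.
  \end{itemize}
  The proof needs no trapping argument, no energy identity, no prior
  identification of the limit of the energy, and no completeness.
  Convergence of the energy and decay rates are obtained as corollaries.
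\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a dissipative evolution is whether it comes to
rest. In a metric space $(\M,d)$, a \emph{gradient flow} of an energy
$\E:\M\to(-\infty,+\infty]$ is a curve $v$ along which $\E$ decreases
and
\begin{displaymath}
  -\frac{\td}{\dt}\E(v(t))\ge\tfrac12\abs{v'}^{2}(t)+\tfrac12 g^{2}(v(t))
  \qquad\text{for a.e. $t>0$.}
\end{displaymath}
Here $\abs{v'}$ is the speed of $v$, and $g$ stands in for the norm of
the gradient of $\E$ (see~\cite{AGS} and Section~\ref{sec:primer}).
Suppose that $v(t_n)\to\varphi$ along some sequence $t_n\to+\infty$.
One would like to answer three questions.
\begin{enumerate}
\item[(I)] Does $v(t)$ tend to $\varphi$ (\textbf{metric sense})?
\item[(II)] Does $\E(v(t)\vert\varphi):=\E(v(t))-\E(\varphi)$ tend to
  $0$ (\textbf{entropy sense})?
\item[(III)] If so, how fast?
\end{enumerate}
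The usual tool is a \textbf{Kurdyka-\L{}ojasiewicz (K\L{}-)inequality}
\begin{displaymath}
  \theta'(\E(u\vert\varphi))\,g(u)\ge1
\end{displaymath}
for points $u$ of a ball $B=B(\varphi,\varepsilon)$. It originates with
\L{}ojasiewicz~\cite{Lo63,Lo84} for analytic functions on $\R^N$.
Simon~\cite{Si} carried the method to infinite dimensions, and
Kurdyka~\cite{Ku} to definable functions. Nonsmooth energies on
Hilbert spaces are treated in~\cite{BDLM,CM}. The general answer
to~(I) in metric spaces, with $\theta$ merely in $W^{1,1}_{loc}$, is
the main convergence theorem of Hauer and
Maz\'on~\cite[Theorem~3.21]{HM}. This is the theorem that we reprove.
We do not discuss the results of~\cite{HM} on talwegs and
transportation inequalities.

The proof in~\cite{HM} follows the classical scheme, as does the
closely related proof of Chill and Mildner~\cite[Theorem~3.3]{CM}. One
first answers~(II), and sets aside the flows which reach the level
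$\E(\varphi)$. The energy identity and a chain rule then bound the
length of $v$ on time \emph{intervals} spent in $B$. Next, one
introduces the first exit time from $B$ after each $t_n$ and shows by
contradiction that one of these times is infinite. Cauchy's criterion
ends the proof. Dello Schiavo, Maas and Pedrotti~\cite{DMP}, who take
$\theta\in C^1$ and center the ball at the initial value, also combine
an estimate on such intervals with a confinement statement.

Our proof works with the \emph{truncated distance}
$\rho(t)=\min\{d(v(t),\varphi),\varepsilon\}$, which does not register
what $v$ does outside $B$. It amounts to the two inequalities
\begin{equation}\label{eq:idea}
  \int_s^\infty\abs{\rho'}\,\dt\;\le\;
  \int_s^\infty\one_B(v)\,\abs{v'}\,\dt\;\le\;
  \theta(\E(v(s)\vert\varphi)).
\end{equation}
By~\eqref{eq:idea}, $\rho$ has a limit, and this limit is
$\lim_n\rho(t_n)=0$. Of the classical scheme, only the pointwise bound
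on the speed remains. Several hypotheses of~\cite{HM} disappear
together with the other steps (Remark~\ref{rem:compare}). It also
matters that~(II) is no longer needed in advance, because~(II) does not
follow from lower semicontinuity alone (Remark~\ref{rem:spiral}).

The pointwise bound behind the second inequality in~\eqref{eq:idea} is
that of \L{}ojasiewicz and Kurdyka. Integrating it to bound the length
of a trajectory in a given region is also an established technique;
see~\cite{Ku,KMP,DIL}. B\'arta~\cite{Ba} stresses the division of such
proofs into a differential estimate and an abstract convergence step.
The first inequality in~\eqref{eq:idea} is a differential form of the
observation, familiar from deformation lemmas~\cite{Ra}, that crossing
an annulus costs a definite length. Our contribution is to put it in
the place of the trapping argument, and we are not aware of an earlier
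proof of the convergence theorem along these lines.

Section~\ref{sec:primer} contains the definitions and one elementary
lemma. The theorem is proved in Section~\ref{sec:main}, and
Questions~(II) and~(III) are answered in Section~\ref{sec:appl}. We
quote only the existence of the metric derivative and textbook facts on
functions of one real variable. No result of~\cite{HM} is used.

\section{A short primer on curves of maximal slope}
\label{sec:primer}

From now on, $(\M,d)$ is any metric space, $1<p<\infty$, and
$p'=p/(p-1)$. We fix two functionals $\E:\M\to(-\infty,+\infty]$ and
$g:\M\to[0,+\infty]$, and we use the convention $0\cdot\infty=0$.

\subsection{Gradient flows}

A curve $v:(a,b)\to\M$ is \emph{(locally) absolutely continuous} if
$d(v(s),v(t))\le\int_s^t m\,\dr$ for all $s\le t$ and some (locally)
integrable $m$. In this case the \emph{metric derivative}
\begin{displaymath}
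  \abs{v'}(t)=\lim_{s\to t}\frac{d(v(s),v(t))}{\abs{s-t}}
\end{displaymath}
exists a.e.\ and is the smallest admissible $m$
\cite[Theorem~1.1.2]{AGS}. Its integral is the \emph{length} of $v$.

\begin{definition}[\textbf{$p$-gradient flow}]
  A locally absolutely continuous curve $v:(0,+\infty)\to\M$ is a
  \emph{$p$-gradient flow of $\E$ with respect to $g$} if $\E\circ v$
  is real-valued and non-increasing, and
  \begin{equation}\label{eq:EDI}
    -(\E\circ v)'\ge\tfrac1p\abs{v'}^{p}+\tfrac1{p'}g^{p'}(v)
    \qquad\text{a.e. on $(0,+\infty)$.}
  \end{equation}
\end{definition}

By Young's inequality, \eqref{eq:EDI} implies
\begin{equation}\label{eq:young}
  g(v)\,\abs{v'}\le\abs{(\E\circ v)'}\qquad\text{a.e. on $(0,+\infty)$.}
\end{equation}

In~\cite{HM}, the following relation between $g$ and $\E$ is a standing
assumption. We need it only in Section~\ref{sec:appl}.

\begin{definition}[\textbf{Strong upper gradient}]
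  We call $g$ a \emph{strong upper gradient} of $\E$ if, whenever
  $w:(a,b)\to\M$ is absolutely continuous, $g\circ w$ is Borel and
  \begin{equation}\label{eq:sug}
    \abs{\E(w(t))-\E(w(s))}\le\int_s^t g(w)\,\abs{w'}\,\dr
    \qquad\text{for $a<s\le t<b$.}
  \end{equation}
\end{definition}

\begin{notation}
  The set $\omega(v)$ consists of all limits of sequences $v(t_n)$ with
  $t_n\to+\infty$. We write $B(\varphi,\varepsilon)$ for the open ball,
  $\one_B$ for the indicator function of $B$, and $\abs{A}$ for the
  Lebesgue measure of $A\subseteq\R$. If $\E(\varphi)<+\infty$, then
  $\E(u\vert\varphi)=\E(u)-\E(\varphi)$. Functions in
  $W^{1,1}_{loc}(\R)$ are taken to be continuous.
\end{notation}

\subsection{Integration over energy levels}

By Lebesgue's theorem, a non-increasing real function $h$ is
differentiable a.e.\ and satisfies $\int_s^t\abs{h'}\,\dr\le h(s)-h(t)$
for $s<t$. The next lemma is a well-known consequence.

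\begin{lemma}[\textbf{Monotone substitution}]\label{lem:subst}
  Let $I,J\subseteq\R$ be intervals, $h:I\to J$ non-increasing, and
  $k:J\to[0,+\infty]$ Borel. Then
  \begin{displaymath}
    \int_I k(h(t))\,\abs{h'(t)}\,\dt\le\int_J k(r)\,\dr.
  \end{displaymath}
\end{lemma}

\begin{proof}
  The left-hand side equals $\int_J k\,\td\mu$ for the Borel measure
  $\mu(A)=\int_{h^{-1}(A)}\abs{h'}\,\dt$. If $A$ is an interval, then
  $h^{-1}(A)$ is an interval on which $h$ drops by at most $\abs{A}$,
  and so $\mu(A)\le\abs{A}$. This inequality passes to every Borel set
  $A$ by covering $A$ with countably many intervals.
\end{proof}

\section{The K\L{}-inequality and convergence in the metric sense}
\label{sec:main}

We can now state and prove the main theorem.

\begin{theorem}[\textbf{Convergence and finite length}]\label{thm:main}
  Let $v$ be a $p$-gradient flow of $\E$ with respect to $g$, and let
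  $\varphi\in\omega(v)$ with $\E(\varphi)<+\infty$. Assume that the
  restriction of $\E$ to the closure of $v([\bar t,+\infty))$ is lower
  semicontinuous for some $\bar t>0$. Let $\varepsilon>0$, and let
  $\theta\in W^{1,1}_{loc}(\R)$ satisfy $\theta(0)=0$ and $\theta'>0$
  a.e.\ on $(0,+\infty)$. Assume that
  \begin{equation}\label{eq:KL}
    \theta'(\E(u\vert\varphi))\,g(u)\ge1
  \end{equation}
  for all $u$ in the set
  \begin{displaymath}
    \U_\varepsilon=\big\{u\in B(\varphi,\varepsilon)\;\big\vert\;
    0<\E(u\vert\varphi)<+\infty,\ \theta'(\E(u\vert\varphi))>0\big\}.
  \end{displaymath}
  Then the following hold.
  \begin{enumerate}
  \item $v(t)\to\varphi$ in $\M$ as $t\to+\infty$.
  \item If $t_0>0$ is so large that
    $v((t_0,+\infty))\subseteq B(\varphi,\varepsilon)$, then
    \begin{equation}\label{eq:tail}
      d(v(s),\varphi)\le\int_s^\infty\abs{v'}\,\dt
      \le\theta(\E(v(s)\vert\varphi))\qquad\text{for all $s\ge t_0$.}
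    \end{equation}
  \item $v$ has finite length on $(s,+\infty)$ for every $s>0$. If $v$
    is absolutely continuous up to $t=0$, this includes $s=0$.
  \end{enumerate}
\end{theorem}

\begin{remark}[\emph{Comparison with the original statement}]
  \label{rem:compare}
  In~\cite[Theorem~3.21]{HM}, $\theta$ is strictly increasing and
  $\abs{\{\theta>0,\,\theta'=0\}}=0$, which gives $\theta'>0$ a.e.\ on
  $(0,+\infty)$. That theorem has four further hypotheses: $\M$ is
  complete, $g$ is a strong upper gradient, $g(\varphi)=0$, and $g>0$
  on $B(\varphi,\varepsilon)\cap\{\E>\E(\varphi)\}$ (the Sard-type
  condition (H1)). None of them is needed here.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $B=B(\varphi,\varepsilon)$ and $h(t)=\E(v(t)\vert\varphi)$, and
  choose $t_n\to+\infty$ with $v(t_n)\to\varphi$. By monotonicity and
  lower semicontinuity, $h(t)\ge\lim_n h(t_n)\ge0$ for all $t>0$.
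  \medskip

  \emph{\underline{Step 1.} The length inside $B$ is finite.}
  Let $N\subseteq[0,+\infty)$ be a Borel null set which contains $0$
  and off which $\theta'$ is Borel, positive and finite. Define $k$ on
  $[0,+\infty)$ by $k=\theta'$ off $N$ and $k=+\infty$ on $N$. We claim
  that
  \begin{equation}\label{eq:speed}
    \one_B(v)\,\abs{v'}\le k(h)\,\abs{h'}\qquad\text{a.e. on $(0,+\infty)$.}
  \end{equation}
  It suffices to consider a time $t$ at which \eqref{eq:EDI} holds,
  $v(t)\in B$, and $\abs{v'}(t)>0$. Then $h'(t)\ne0$, so the right-hand
  side is infinite if $h(t)\in N$. If $h(t)\notin N$, then
  $v(t)\in\U_\varepsilon$, and \eqref{eq:KL} and~\eqref{eq:young} give
  $\abs{v'}\le k(h)\,g(v)\,\abs{v'}\le k(h)\,\abs{h'}$ at $t$. This
  proves~\eqref{eq:speed}. Since $h$ maps $(s,+\infty)$ into
  $[0,h(s)]$, Lemma~\ref{lem:subst} yields
  \begin{equation}\label{eq:inside}
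    \int_s^\infty\one_B(v)\,\abs{v'}\,\dt\le\int_0^{h(s)}k(r)\,\dr
    =\theta(h(s))\qquad\text{for all $s>0$.}
  \end{equation}

  \emph{\underline{Step 2.} The truncated distance converges.} Let
  \begin{displaymath}
    \rho(t)=\min\{d(v(t),\varphi),\varepsilon\}.
  \end{displaymath}
  As $\abs{\rho(t)-\rho(s)}\le d(v(t),v(s))$, the function $\rho$ is
  locally absolutely continuous and $\abs{\rho'}\le\abs{v'}$ a.e. If
  $v(t)\notin B$, then $\rho$ has a maximum at $t$, so $\rho'(t)$
  vanishes if it exists. Hence
  \begin{displaymath}
    \abs{\rho'}\le\one_B(v)\,\abs{v'}\qquad\text{a.e. on $(0,+\infty)$.}
  \end{displaymath}
  By~\eqref{eq:inside}, $\rho'\in L^1(1,+\infty)$. Thus $\rho$ has a
  limit at $+\infty$, which must be $\lim_n\rho(t_n)=0$. This is~(1).

  For $s\ge t_0$, the indicator in~\eqref{eq:inside} equals $1$, and
  $d(v(s),\varphi)=\lim_n d(v(s),v(t_n))\le\int_s^\infty\abs{v'}\,\dt$.
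  This gives~(2). Such a $t_0$ exists by~(1), so~(3) follows from the
  local integrability of $\abs{v'}$.
\end{proof}

\begin{remark}[\emph{The initial time}]
  In the introduction of~\cite{HM}, flows are locally absolutely
  continuous on $[0,+\infty)$, and then~(3) says that the whole curve
  has finite length. Absolute continuity up to $0$ is automatic if
  $\E\circ v$ is bounded near $0$, since~\eqref{eq:EDI} then gives
  $\abs{v'}\in L^p(0,1)$. It cannot be omitted altogether. On
  $\M=\ell^2$, take $p=2$ and
  \begin{displaymath}
    \E(x)=\tfrac12\sum_{n\ge1}2^nx_n^2,\qquad
    g^2(x)=\sum_{n\ge1}4^nx_n^2,\qquad
    v(t)=\big(\tfrac1n e^{-2^nt}\big)_{n\ge1}.
  \end{displaymath}
  Since $g^2\ge4\E$, the theorem applies with $\varphi=0$ and
  $\theta(r)=\sqrt r$ for $r\ge0$. But the $n$th coordinate of $v$ moves
  by $(e^{-1}-e^{-2})/n$ during $[2^{-n},2^{1-n}]$, so $v$ has infinite
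  length on $(0,1)$.
\end{remark}

\section{Applications}
\label{sec:appl}

In this section, the hypotheses of Theorem~\ref{thm:main} are in force
and $g$ is a strong upper gradient of $\E$. As before,
$h(t)=\E(v(t)\vert\varphi)\ge0$.

\subsection{Convergence in the entropy sense}

Because $v$ has finite length, $\varphi$ can be attached to it as an
endpoint, and~\eqref{eq:sug} applies up to that endpoint.

\begin{corollary}[\textbf{Convergence of the energy}]\label{cor:entropy}
  One has $\E(v(t))\to\E(\varphi)$ as $t\to+\infty$.
\end{corollary}

\begin{proof}
  Let $w(\tau)=v(-1/\tau)$ for $-1<\tau<0$ and $w(\tau)=\varphi$ for
  $0\le\tau<1$. The curve $w$ is locally absolutely continuous away
  from $0$. By Theorem~\ref{thm:main}, it is continuous at $0$ and
  $\abs{w'}$ is integrable, so $w$ is absolutely continuous on
  $(-1,1)$. For $t>1$, \eqref{eq:sug} and~\eqref{eq:young} give
  \begin{displaymath}
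    h(t)\le\int_{-1/t}^0 g(w)\,\abs{w'}\,\td\tau
    =\int_t^\infty g(v)\,\abs{v'}\,\dr\le\int_t^\infty\abs{h'}\,\dr.
  \end{displaymath}
  The last integral tends to $0$, since
  $\int_1^\infty\abs{h'}\,\dr\le h(1)$.
\end{proof}

\begin{remark}[\emph{Lower semicontinuity is not enough}]\label{rem:spiral}
  The proof in~\cite{HM} starts from the conclusion of
  Corollary~\ref{cor:entropy}, which is asserted
  in~\cite[Proposition~2.37]{HM} without a K\L{}-inequality. This is
  correct for semi-convex energies on Hilbert
  spaces~\cite[Lemma~3.2]{CM}, but not in general. Let
  $\gamma:[0,+\infty)\to\mathbb{C}$ be the arc-length parametrization
  of the spiral $\tau\mapsto e^{i\tau}/\tau$, $\tau\ge1$, which has
  infinite length. On the compact set
  $\M=\gamma([0,+\infty))\cup\{0\}$ with the Euclidean distance, put
  \begin{displaymath}
    \E(\gamma(\sigma))=1+e^{-\sigma},\qquad
    g(\gamma(\sigma))=e^{-\sigma},\qquad \E(0)=g(0)=0.
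  \end{displaymath}
  Then $\E$ is lower semicontinuous. Moreover, $g$ is a strong upper
  gradient, because no curve of finite length in $\M$ joins $0$ to
  another point. The $2$-gradient flow $v(t)=\gamma(\log(1+t))$ tends to
  $0$, whereas $\E(v(t))\to1$. The exit-time argument can be mended by
  subtracting $\lim_{t\to\infty}\theta(h(t))$ from $\theta(h)$. In
  Section~\ref{sec:main} the issue does not arise.
\end{remark}

\subsection{Rates of decay and arrival in finite time}

For power functions $\theta$, the rates follow from~\eqref{eq:tail} by
the classical differential inequality (cf.~\cite{HJ,HM,DMP}).

\begin{corollary}[\textbf{Decay rates}]
  Suppose that $\theta(r)=\frac c\alpha r^\alpha$ for $r\ge0$, where
  $c>0$ and $0<\alpha\le1$, and put $\beta=\frac{p\alpha-1}{p-1}$. Let
  $t_0$ be as in Theorem~\ref{thm:main}. Then
  $d(v(t),\varphi)\le\frac c\alpha h(t)^\alpha$ for all $t\ge t_0$. If
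  $h(t_0)>0$, then also
  \begin{displaymath}
    h(t)\le
    \begin{cases}
      h(t_0)\,e^{-c^{-p'}(t-t_0)} & \text{if $\alpha=1/p$,}\\[3pt]
      \big(\max\{0,\,h(t_0)^\beta-\beta c^{-p'}(t-t_0)\}\big)^{1/\beta}
      & \text{if $\alpha\ne1/p$.}
    \end{cases}
  \end{displaymath}
  In particular, $d(v(t),\varphi)=O(t^{-\alpha(p-1)/(1-p\alpha)})$ if
  $\alpha<1/p$. If $\alpha>1/p$, then $v(t)=\varphi$ for all
  $t\ge t_0+c^{p'}h(t_0)^\beta/\beta$.
\end{corollary}

\begin{proof}
  The first claim is~\eqref{eq:tail}. By~\eqref{eq:young},
  $g(v)\abs{v'}$ is locally integrable. Hence, by~\eqref{eq:sug}, $h$ is
  locally absolutely continuous with $\abs{h'}\le g(v)\abs{v'}$ a.e.
  This forces equality in Young's inequality and in~\eqref{eq:EDI}, so
  that $-h'=\abs{v'}^p=g^{p'}(v)$ a.e. For a.e.\ $t>t_0$ with $h(t)>0$,
  \eqref{eq:KL} now gives
  \begin{displaymath}
    -h'\ge c^{-p'}h^{(1-\alpha)p'}=c^{-p'}h^{1-\beta}.
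  \end{displaymath}
  Thus $h^\beta/\beta$ (or $\log h$ if $\beta=0$) has derivative at most
  $-c^{-p'}$ as long as $h>0$. Integrating from $t_0$ to $t$ proves the
  bound when $h(t)>0$, and it is trivial when $h(t)=0$.
\end{proof}

\begin{remark}
  The exponents are those of~\cite[Theorem~3.24]{HM}. The constants
  differ from the ones printed there. They cannot be improved, since
  equality holds for $\E(x)=(\alpha\abs{x}/c)^{1/\alpha}$ on $\R$, with
  $g=\abs{\E'}$ away from $\varphi=0$ and $g(0)=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e,
  \emph{Gradient flows in metric spaces and in the space of probability
  measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{Ba} T.~B\'arta, \emph{Convergence to equilibrium of relatively
  compact solutions to evolution equations}, Electron. J. Differential
  Equations \textbf{2014}, no.~81, 1--9.

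\bibitem{BDLM} J.~Bolte, A.~Daniilidis, O.~Ley and L.~Mazet,
  \emph{Characterizations of \L{}ojasiewicz inequalities: subgradient
  flows, talweg, convexity}, Trans. Amer. Math. Soc. \textbf{362}
  (2010), 3319--3363.

\bibitem{CM} R.~Chill and S.~Mildner, \emph{The
  Kurdyka-\L{}ojasiewicz-Simon inequality and stabilisation in nonsmooth
  infinite-dimensional gradient systems}, Proc. Amer. Math. Soc.
  \textbf{146} (2018). Numbering as in arXiv:1609.09337.

\bibitem{DMP} L.~Dello Schiavo, J.~Maas and F.~Pedrotti, \emph{Local
  conditions for global convergence of gradient flows and proximal point
  sequences in metric spaces}, Trans. Amer. Math. Soc. \textbf{377}
  (2024); arXiv:2304.05239.

\bibitem{DIL} D.~Drusvyatskiy, A.~D.~Ioffe and A.~S.~Lewis,
  \emph{Curves of descent}, SIAM J. Control Optim. \textbf{53} (2015);
  arXiv:1212.1231.

\bibitem{HJ} A.~Haraux and M.~A.~Jendoubi, \emph{The convergence problem
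  for dissipative autonomous systems}, SpringerBriefs in Mathematics,
  Springer, Cham, 2015.

\bibitem{HM} D.~Hauer and J.~M.~Maz\'on,
  \emph{Kurdyka-\L{}ojasiewicz-Simon inequality for gradient flows in
  metric spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019).
  Numbering as in arXiv:1707.03129.

\bibitem{Ku} K.~Kurdyka, \emph{On gradients of functions definable in
  o-minimal structures}, Ann. Inst. Fourier (Grenoble) \textbf{48}
  (1998), 769--783.

\bibitem{KMP} K.~Kurdyka, T.~Mostowski and A.~Parusi\'nski, \emph{Proof
  of the gradient conjecture of R.~Thom}, Ann. of Math. (2)
  \textbf{152} (2000), 763--792.

\bibitem{Lo63} S.~\L{}ojasiewicz, \emph{Une propri\'et\'e topologique
  des sous-ensembles analytiques r\'eels}, Les \'equations aux
  d\'eriv\'ees partielles (Paris, 1962), \'Editions du C.N.R.S., Paris,
  1963, 87--89.

\bibitem{Lo84} S.~\L{}ojasiewicz, \emph{Sur les trajectoires du gradient
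  d'une fonction analytique}, Seminari di Geometria 1982--1983,
  Universit\`a di Bologna, 1984, 115--117.

\bibitem{Ra} P.~H.~Rabinowitz, \emph{Minimax methods in critical point
  theory with applications to differential equations}, CBMS Regional
  Conf. Ser. in Math. \textbf{65}, Amer. Math. Soc., Providence, RI, 1986.

\bibitem{Si} L.~Simon, \emph{Asymptotics for a class of non-linear
  evolution equations, with applications to geometric problems}, Ann. of
  Math. (2) \textbf{118} (1983), 525--571.

\end{thebibliography}

\end{document}
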